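\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
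\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large Conditional Moments of Alpha-Stable Vectors at All Orders\\[2pt]
and the Prediction of Noncausal Processes from Their Entire Past}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
\textbf{Abstract}
\end{center}

{\small\noindent
For an $\alpha$-stable vector $(\bX,Y)$ in $\R^d\times\R$, we give a necessary and sufficient condition on the spectral measure for $\E[|Y|^\gamma\,|\,\bX]$ to be finite. It covers every $\alpha\in(0,2)$, order $\gamma>0$, dimension $d$ and asymmetry, and consists of at most $d+1$ explicit integrals. A formula is obtained for every integer conditional moment that exists. The classical bound $2\alpha+1$ is the second of a sequence of thresholds $k(\alpha+1)-1$. For a mixed causal-noncausal ARMA process with $p$ noncausal roots and errors that are not totally skewed, predictive moments given the entire past exist exactly at the orders below $(p+1)\alpha+p$, provided the roots are positive or the coefficients avoid a null set. On that set, the critical order can depend on Diophantine properties of the roots.

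\medskip\noindent
\textit{Keywords:} Stable vector, Conditional moments, Spectral measure, Noncausal process, Prediction\par}

\section{Introduction}

Noncausal linear processes with $\alpha$-stable errors are used to model speculative bubbles. Their variance is infinite, but their predictive distributions can have much lighter tails than their marginals [Gouri\'eroux and Zako\"ian (2017), Fries and Zako\"ian (2019)]. Forecasts can then be based on conditional moments, provided one knows which moments exist and how to compute them.

The available answers mostly concern a stable pair $(X_1,X_2)$. If its spectral measure satisfies $\int|s_1|^{-\nu}\Gamma(d\bs)<\infty$, then $\E[|X_2|^\gamma|X_1]$ is finite for $\gamma<\min(\alpha+\nu,2\alpha+1)$ [Samorodnitsky and Taqqu (1994, Theorem 5.1.3); see also Cioczek-Georges and Taqqu (1994, 1998)]. Cioczek-Georges and Taqqu (1995b) proved converses for symmetric pairs, over part of the range of $\alpha$ and $\gamma$. The conditional mean was computed by Hardin et al.\ (1991), and the conditional variance by Wu and Cambanis (1991) and Cioczek-Georges and Taqqu (1995a). Fries (2022) obtained formulae up to order four for arbitrary pairs and applied them to $\E[X_{t+h}^n|X_t]$. These remain the benchmark in recent forecasting work [Dumitrescu et al.\ (2026)].

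Less is known with several conditioning variables. Cambanis and Wu (1992) studied the regression, Cambanis and Fotopoulos (1995) characterised and computed the conditional variance of symmetric vectors with $\alpha>1$, and Cambanis et al.\ (2000) treated Gaussian scale mixtures. For mixed causal-noncausal autoregressions, Fries and Zako\"ian (2019) showed that moments given the past exist at orders below $2\alpha+1$. Fries (2022) leaves open the conditioning on several past values or on the entire past, and the general multivariate case.

This paper settles the existence problem for every finite-dimensional stable vector and computes all the integer conditional moments that exist. It also determines which predictive moments of a stable ARMA process exist given its entire past. The main step shows that, in $\R^{d+1}$, the law of a sum of $k$ large jumps is dominated by that of $d+1$ jumps, up to a constant exponential in $k$. Its proof is a measure-theoretic version of the pivoting step in Carath\'eodory's theorem. The separation of small and large jumps is classical, and the exponents $k(\alpha+1)$ appear in the density estimates of Hiraba (2003) and Watanabe (2007). A few-big-jumps principle for stretched-exponential vectors is given by Gantert et al.\ (2026). For the formulae, we combine exponential tempering [Rosi\'nski (2007)] with the integration by parts of Cioczek-Georges and Taqqu (1994) and Fries (2022).

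Section~\ref{sec:vec} states the results for stable vectors, Section~\ref{sec:proc} applies them to noncausal processes, and Section~\ref{sec:concl} concludes. The proofs are in the Appendix.

\section{Conditional moments of $\alpha$-stable vectors}\label{sec:vec}

Let $0<\alpha<2$. For $\operatorname{Re}z\ge0$, using principal branches and $g(0)=0$, put
\[
g(z)=-\frac{z^\alpha}{\cos(\pi\alpha/2)}\quad(\alpha\ne1),\qquad g(z)=\frac2\pi z\ln z\quad(\alpha=1).
\]
Up to a shift, which we take to be zero, an $\alpha$-stable vector $\bZ=(\bX,Y)$ in $\R^d\times\R$ has characteristic function
\[
\varphi(\btau)=\exp\int g(-i\scal{\btau,\bs})\,\Gamma(d\bs),\qquad \btau=(\bt,r),
\]
where the spectral measure $\Gamma$ is a finite measure on the unit sphere. We write points of $\R^d\times\R$ as $(\bu,y)$ and set $\be=(\boldsymbol0,1)$.

We assume that $\bX$ is not carried by an affine hyperplane, which can be arranged by deleting redundant coordinates. It then has a continuous density $f$. For $f(\bx)>0$, the law of $Y$ given $\bX=\bx$ is the usual continuous version $Q_{\bx}/f(\bx)$, where
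\begin{equation}\label{eq:Q}
\int e^{iry}Q_{\bx}(dy)=(2\pi)^{-d}\int_{\R^d}e^{-i\scal{\bt,\bx}}\varphi(\bt,r)\,d\bt .
\end{equation}

Consider a tuple $S=(\bs_1,\dots,\bs_k)$ with $\bs_i=(\bu_i,y_i)$. Let $E_S$ be its linear span and $S_{-i}$ the tuple without $\bs_i$. Let $V(S)$ and $U(S)$ be the $k$-dimensional volumes of the parallelepipeds spanned by the $\bs_i$ and by the $\bu_i$. Both equal $1$ for the empty tuple. Define
\[
\delta(S)=\dist(\be,E_S),\qquad \delta_*(S)=\min_i\delta(S_{-i}).
\]
We call $S$ \emph{admissible} if
\begin{itemize}
\item its vectors are linearly independent, $\delta_*(S)>0$ and $\delta(S)\le\delta_*(S)/2$;
\item the orthogonal projection of $\be$ on $E_S$ is a combination of the $\bs_i$ whose coefficients are all positive or all negative.
\end{itemize}
Let $\mathcal A_k$ be the set of admissible $k$-tuples, and put
\[
\gamma_k=k(\alpha+1)-1,\qquad
\Omega(S)=\frac{V(S)^{\gamma_k}}{\prod_{i=1}^kU(S_{-i})^{\alpha+1}},\qquad
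\omega_\gamma(S)=\begin{cases}\delta(S)^{\gamma_k-\gamma},&\gamma>\gamma_k,\\ \ln\big(\delta_*(S)/\delta(S)\big),&\gamma=\gamma_k,\end{cases}
\]
with $\omega_\gamma(S)=\infty$ if $\delta(S)=0$. Multiplying one $\bs_i$ by $c>0$ multiplies $\Omega$ by $c^\alpha$, and changes neither $\omega_\gamma$ nor admissibility.

\begin{theo}\label{th:exist}
For any $\gamma>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\E[|Y|^\gamma|\bX=\bx]<\infty$ for some $\bx$ with $f(\bx)>0$.
\item[(ii)] $\E[|Y|^\gamma|\bX=\bx]<\infty$ for every $\bx$ with $f(\bx)>0$.
\item[(iii)] For every $k\in\{1,\dots,d+1\}$ such that $\gamma_k\le\gamma$,
\begin{equation}\label{eq:crit}
\int_{\mathcal A_k}\Omega(S)\,\omega_\gamma(S)\,\Gamma^{\otimes k}(dS)<\infty .
\end{equation}
\end{enumerate}
\end{theo}
\noindent\textit{Proof.} See Appendix~\ref{app:exist}.

\begin{rem}[Interpretation]
An admissible tuple describes $k$ large jumps which nearly cancel in $\bX$ but not in $Y$, and none of which can be dropped. For $k=1$, \eqref{eq:crit} is the familiar condition
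\begin{equation}\label{eq:one}
\int|\bu|^{\alpha-\gamma}\,\Gamma(d\bs)<\infty\quad(\gamma>\alpha),\qquad
\int\ln(1/|\bu|)\,\Gamma(d\bs)<\infty\quad(\gamma=\alpha).
\end{equation}
It is the only condition below $\gamma_2=2\alpha+1$, in every dimension. A further condition enters at each of the orders $2\alpha+1$, $3\alpha+2$, and so on.
\end{rem}

For a pair $(X_1,X_2)$, write $\bs=(s_1,s_2)$ and let $\beta_1$ be the skewness parameter of $X_1$. Recall that $|\beta_1|=1$ exactly when $\Gamma$ vanishes on $\{s_1>0\}$ or on $\{s_1<0\}$.

\begin{cor}\label{cor:pair}
Let $\gamma\ge\alpha$ and suppose that $X_2$ is not an affine function of $X_1$. Then $\E[|X_2|^\gamma|X_1=x]$ is finite if and only if \eqref{eq:one} holds with $\bu=s_1$ and, in addition, $\gamma<2\alpha+1$ or $|\beta_1|=1$.
\end{cor}

\begin{cor}\label{cor:ceiling}
Suppose that $\Gamma$ and its reflection through the origin have the same null sets, and that $Y$ is not an affine function of $\bX$. Then $\E[|Y|^\gamma|\bX=\bx]=\infty$ for all $\gamma\ge(d+1)\alpha+d$.
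\end{cor}
\noindent\textit{Proof.} See Section~\ref{app:cor} for both corollaries.

\medskip
The last bound is sharp. Take $Y=\varepsilon_0$ and $X_i=\varepsilon_0+\varepsilon_i$ with i.i.d.\ symmetric stable $\varepsilon_i$. The conditional density of $Y$ then decays like $|y|^{-(d+1)(\alpha+1)}$.

We turn to the values of the moments. The complete Bell polynomial $\mathcal B_n(z_1,\dots,z_n)$ is the sum, over the partitions of $\{1,\dots,n\}$, of the products $\prod_{\text{blocks }b}z_{|b|}$. For instance, $\mathcal B_3=z_1^3+3z_1z_2+z_3$. For $\epsilon>0$, define
\begin{align*}
\Psi_\epsilon(\bt,r)&=\int\big[g(\epsilon|\bu|-i\scal{\bt,\bu}-iry)-g(\epsilon|\bu|)\big]\Gamma(d\bs),\\
K_j^\epsilon(\bt)&=\int(-y)^j\,g^{(j)}(\epsilon|\bu|-i\scal{\bt,\bu})\,\Gamma(d\bs).
\end{align*}

\begin{theo}\label{th:formula}
Let $n\ge1$ be an integer such that the conditions of Theorem~\ref{th:exist} hold with $\gamma=n$. If $f(\bx)>0$, then
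\begin{equation}\label{eq:formula}
\E[Y^n|\bX=\bx]=\frac1{(2\pi)^df(\bx)}\lim_{\epsilon\downarrow0}\int_{\R^d}e^{-i\scal{\bt,\bx}+\Psi_\epsilon(\bt,0)}\,\mathcal B_n\big(K_1^\epsilon(\bt),\dots,K_n^\epsilon(\bt)\big)\,d\bt .
\end{equation}
\end{theo}
\noindent\textit{Proof.} See Section~\ref{app:formula}.

\medskip
For a pair, the limit can be removed. Let $D=-i\,d/dt$ and
\[
L_j(t)=\kappa_j^+g(-it)+\kappa_j^-g(it)+i\zeta_jt,\qquad
\kappa_j^\pm=\int_{\{\pm s_1>0\}}(s_2/s_1)^j|s_1|^\alpha\,\Gamma(d\bs).
\]
Here $\zeta_j=-\frac2\pi\int s_2^js_1^{1-j}\ln|s_1|\,\Gamma(d\bs)$ if $\alpha=1$ and $j\in\{0,1\}$, and $\zeta_j=0$ otherwise. In particular, $e^{L_0}$ is the characteristic function of $X_1$.

\begin{theo}\label{th:pair}
Let $n\ge1$ be an integer, $f(x)>0$ and $\E[|X_2|^n|X_1=x]<\infty$. Put $\Phi(t)=e^{-itx+L_0(t)}$.
\begin{enumerate}
\item[(i)] If $n<2\alpha+1$, then
\[
\E[X_2^n|X_1=x]=\frac1{2\pi f(x)}\int_\R\Big[\Phi\,\mathcal B_n(DL_1,\dots,D^{n-1}L_{n-1},0)+(DL_n)\,(-D)^{n-1}\Phi\Big]dt .
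\]
\item[(ii)] If $|\beta_1|=1$, then for any $\theta>0$ and without restriction on $n$,
\[
\E[X_2^n|X_1=x]=\frac1{2\pi f(x)}\int_{\R+i\beta_1\theta}\Phi\,\mathcal B_n(DL_1,\dots,D^nL_n)\,dt .
\]
\end{enumerate}
Both integrals converge absolutely.
\end{theo}
\noindent\textit{Proof.} See Section~\ref{app:pair}.

\medskip
By Corollary~\ref{cor:pair}, the two cases cover every finite moment unless $X_2$ is an affine function of $X_1$. Point (i) gives in one expression the moments computed in Fries (2022, Theorems 2.1--2.4), including $\alpha=1$, under the minimal assumption on $\Gamma$. The constants $\kappa_j^\pm$ are $\sigma_1^\alpha(\kappa_j\pm\lambda_j)/2$ in the notation of that paper. Point (ii) has no counterpart there for $n\ge2\alpha+1$.

\section{Conditional moments of noncausal $\alpha$-stable processes}\label{sec:proc}

Let the errors $\varepsilon_t$ be i.i.d.\ $\mathcal S(\alpha,\beta,\sigma,0)$ with $\sigma>0$, and fix a horizon $h\ge1$.

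\subsection{Conditioning on finitely many past values}

Let $X_t=\sum_{j\in\Z}a_j\varepsilon_{t+j}$, where the $a_j$ are not all zero and $\sum|a_j|^\varsigma<\infty$ for some $\varsigma\in(0,\alpha)\cap(0,1]$. No nontrivial finite linear combination of the $X_t$ is constant. Indeed, a nonzero trigonometric polynomial times the nonzero continuous function $\sum a_je^{ij\theta}$ cannot vanish identically.

Put $\ba_j=(a_j,\dots,a_{j+d-1},a_{j-h})$. The vector $(X_t,\dots,X_{t-d+1},X_{t+h})=\sum_j\ba_j\varepsilon_{t+j}$ is stable. Its spectral measure puts mass $\sigma^\alpha|\ba_j|^\alpha(1\pm\beta)/2$ at $\pm\ba_j/|\ba_j|$.

\begin{prop}\label{prop:window}
The moment $\E[|X_{t+h}|^\gamma|X_t,\dots,X_{t-d+1}]$ is a.s.\ finite if
\begin{equation}\label{eq:sum}
\sum_{S=(\ba_{j_1},\dots,\ba_{j_k})}\Omega(S)\,\omega_\gamma(S)<\infty\qquad\text{for all }k\le d+1\text{ with }\gamma_k\le\gamma,
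\end{equation}
and a.s.\ infinite otherwise. If $|\beta|=1$, the sum is over the $j_1<\dots<j_k$ for which $S$ is admissible. If $|\beta|<1$, the sign requirement in the definition of admissibility is dropped.
\end{prop}
\begin{proof}
Apply Theorem~\ref{th:exist} and the homogeneity of $\Omega$. Changing the sign of a vector alters neither $\Omega$ nor $\omega_\gamma$. If $S$ meets the first requirement of admissibility, all coordinates of the projection of $\be$ are nonzero, so exactly two choices of signs make $S$ admissible.
\end{proof}

\subsection{Conditioning on the entire past}

Let $B$ and $F=B^{-1}$ be the backward and forward shifts. Consider the stationary solution of
\begin{equation}\label{eq:marma}
\psi(F)\phi(B)X_t=\Theta(F)H(B)\varepsilon_t,\qquad \psi(z)=1-\psi_1z-\dots-\psi_pz^p,\quad p\ge1,\quad\psi_p\ne0 .
\end{equation}
The polynomials $\psi$ and $\phi$ have no root in the closed unit disc, $\Theta$ and $H$ have none in the open unit disc, and $\psi$ and $\Theta$ have no common root. Put $\vartheta(B)=B^{\deg\Theta}\Theta(F)H(B)$. After shifting the time index of the errors,
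\[
\phi(B)X_t=\vartheta(B)W_t,\qquad \psi(F)W_t=\varepsilon_t .
\]
Write $\vartheta(z)/\phi(z)=\sum_{j\ge0}c_jz^j$, where $c_0\neq0$, and define
\[
\mathcal F_t=\sigma(X_r,\,r\le t),\qquad \bW_t=(W_{t-p+1},\dots,W_t),\qquad Y_h=\sum_{j=0}^{h-1}c_jW_{t+h-j}.
\]

\begin{theo}\label{th:past}
Let $(X_t)$ satisfy \eqref{eq:marma}, let $\gamma>0$, and put $\mathcal M=\E[|X_{t+h}|^\gamma|\mathcal F_t]$.
\begin{enumerate}
\item[(i)] $\mathcal M$ is a.s.\ finite if the vector $(\bW_t,Y_h)$ satisfies condition (iii) of Theorem~\ref{th:exist}, and a.s.\ infinite otherwise.
\item[(ii)] $\mathcal M<\infty$ a.s.\ if $\gamma<2\alpha+1$. If $|\beta|<1$ and $\gamma\ge(p+1)\alpha+p$, then $\mathcal M=\infty$ a.s.
\item[(iii)] $\mathcal M<\infty$ a.s.\ for every $\gamma<(p+1)\alpha+p$ if all the roots of $\psi$ are real and positive. The same holds whenever $(\psi_1,\dots,\psi_p)$ lies outside a Lebesgue null set that depends only on $p$.
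\item[(iv)] If all the roots of $\psi$ are real and positive and $|\beta|=1$, then $\mathcal M<\infty$ a.s.\ for every $\gamma$.
\end{enumerate}
\end{theo}
\noindent\textit{Proof.} See Appendix~\ref{app:past}.

\begin{rem}[Existence and computation]
In the setting of point (iii) with $|\beta|<1$, the critical order is exactly $(p+1)\alpha+p$, whatever $\phi$, $\Theta$, $H$ and $h$. With two noncausal roots, the predictive variance exists for every $\alpha$, and the predictive kurtosis exists if and only if $\alpha>2/3$. With four roots, both always exist.

When $\Theta=H=1$, the variable $X_{t+h}-Y_h$ is $\mathcal F_t$-measurable, and $Y_h$ depends on $\mathcal F_t$ only through $\bW_t$ (Section~\ref{app:red}). Theorem~\ref{th:formula} then gives every existing integer moment given the entire past.
\end{rem}

\subsection{Examples}

\subsubsection{Noncausal AR(2) with complex roots}

The null set in point (iii) cannot be removed. Let $\psi(z)=(1-\rho e^{i\theta}z)(1-\rho e^{-i\theta}z)$ with $0<\rho<1$ and $0<\theta<\pi$. Take $h=1$ and $|\beta|<1$.

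Up to a constant factor and a linear function of $\bW_t$, the variable $Y_1$ is $\varepsilon_{t-1}$. After a linear change of the coordinates of $\bW_t$, the vectors in \eqref{eq:sum} are therefore $(1,0,1)$ and $\rho^n(\cos n\theta,\sin n\theta,0)$, $n\ge1$. Only pairs containing the first vector can be admissible, and for these
\[
U=\rho^n|\sin n\theta|,\qquad V=\rho^n(1+\sin^2n\theta)^{1/2},\qquad \delta=U/V,\qquad\delta_*=2^{-1/2}.
\]
Hence $\Omega$ is of order $\rho^{\alpha n}$. For $2\alpha+1<\gamma<3\alpha+2$, the moment given the past is finite if and only if
$\sum_{n\ge1}\rho^{\alpha n}|\sin n\theta|^{2\alpha+1-\gamma}<\infty$. By the root test, the critical order is
\[
\min\Big\{3\alpha+2,\;2\alpha+1+\frac{\alpha\ln(1/\rho)}{\chi(\theta)}\Big\},\qquad
\chi(\theta)=\limsup_{n\to\infty}\frac1n\ln\frac1{|\sin n\theta|}.
\]
Prescribing the continued fraction of $\theta/\pi$ gives $\chi(\theta)$ any value in $[0,\infty]$. Every order in $[2\alpha+1,3\alpha+2]$ thus occurs.

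\subsubsection{Totally skewed noncausal AR(1)}

Let $X_t=\rho X_{t+1}+\varepsilon_t$ with $0<\rho<1$, $\beta=1$ and, for simplicity, $\alpha\ne1$. All predictive moments are finite, even when $\alpha>1$ and the predictive distribution has unbounded support. They are given by Theorem~\ref{th:pair}(ii) with $\kappa_j^-=0$,
\[
\kappa_0^+=\frac{\sigma^\alpha}{1-\rho^\alpha},\qquad \kappa_j^+=\rho^{h(\alpha-j)}\kappa_0^+\quad(j\ge1).
\]

\section{Concluding remarks}\label{sec:concl}

The existence of conditional moments of a stable vector is decided by at most $d+1$ integrals against powers of the spectral measure. The bound $2\alpha+1$ reflects the cancellation of two jumps. It is exceeded when such cancellations are ruled out by total skewness, or made harder by observing more variables.

Two questions are not settled here. For $d\ge2$, formula \eqref{eq:formula} retains a limit. For moving averages outside the ARMA class, Proposition~\ref{prop:window} is exact for each finite window, but gives only a sufficient condition for existence given the entire past.

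\appendix

\section{Proof of Theorem \ref{th:exist}}\label{app:exist}

\subsection{Notations}

The L\'evy measure of $\bZ$ is
\[
\nu(A)=c_\alpha\iint_0^\infty\boldsymbol1_A(\rho\bs)\,\rho^{-1-\alpha}\,d\rho\,\Gamma(d\bs),
\]
with $c_\alpha>0$. In this appendix the shift is arbitrary, and $\Gamma$ may be any finite measure on the closed unit \emph{ball} that represents $\nu$ in this way. By homogeneity, \eqref{eq:crit} does not depend on this choice. We write $\Ball(\bz,R)$ for closed balls, and $c,C$ for positive constants that may change from line to line.

For $\xi\in\R_+^k$, let $S\xi=\sum\xi_i\bs_i$ and $\varpi(\xi)=\prod(1+\xi_i)^{-1-\alpha}$. Let $\mu_S$ be the image of $\varpi(\xi)d\xi$ under $\xi\mapsto S\xi$. The finite measure $\mu=\int\mu_{(\bs)}\Gamma(d\bs)$ satisfies $\mu^{*k}=\int\mu_S\,\Gamma^{\otimes k}(dS)$. Put
\[
M_k(R)=\int_{\{|\bu|\le R\}}(1+|y|)^\gamma\,d\mu^{*k},\qquad M_0(R)=1 .
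\]
Since $\varpi$ decreases along rays, a dilation of $\xi$ gives
\begin{equation}\label{eq:scale}
M_k(R')\le(R'/R)^{k+\gamma}M_k(R),\qquad R'\ge R>0 .
\end{equation}
The finiteness of $M_k$ therefore does not depend on $R$. We shall prove that (i)--(iii) are also equivalent to
\begin{equation}\label{eq:iv}
M_k<\infty\quad\text{for every $k\ge1$ such that }\gamma_k\le\gamma .
\end{equation}

\subsection{Removing one jump}

\begin{lem}\label{lem:slide}
Let $S$ be a $k$-tuple, $i\le k$ and $R\ge0$. Let $A$ be a Borel set whose points lie within distance $R$ of $E_{S_{-i}}$. Then
\[
\mu_S(A)\le\alpha^{-1}2^{k(1+\alpha)}\sum_{j=1}^k\mu_{S_{-j}}\big(A+\Ball(\boldsymbol0,R)\big).
\]
\end{lem}
\begin{proof}
Choose $v\in\R^k$ such that $v_i=1$ and $Sv$ is the component of $\bs_i$ orthogonal to $E_{S_{-i}}$. Given $\xi\in\R_+^k$, let $j$ be the first index minimising $\xi_j/|v_j|$ among those with $v_j\ne0$. Put $\xi'=\xi-(\xi_j/v_j)v$. Then $\xi_j'=0$ and $0\le\xi_l'\le2\xi_l$ for every $l$. Since $\xi_j/|v_j|\le\xi_i$,
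\[
|S\xi-S\xi'|\le\xi_i|Sv|=\dist(S\xi,E_{S_{-i}}).
\]
Thus $S\xi\in A$ implies $S\xi'\in A+\Ball(\boldsymbol0,R)$.

On the set where $j$ takes a given value, the change of variables $\xi\mapsto(\xi_j,(\xi'_l)_{l\ne j})$ is linear with Jacobian one, and
\[
\varpi(\xi)\le2^{k(1+\alpha)}(1+\xi_j)^{-1-\alpha}\prod_{l\ne j}(1+\xi_l')^{-1-\alpha}.
\]
Integrate out $\xi_j$ and sum over $j$.
\end{proof}

If $S$ is linearly dependent, then $E_{S_{-i}}=E_S$ for some $i$, and the lemma gives $\mu_S\le C\sum_j\mu_{S_{-j}}$. Every $(d+2)$-tuple is dependent, so $\mu^{*(d+2)}\le C\mu^{*(d+1)}$. Convolving repeatedly with $\mu$ yields
\begin{equation}\label{eq:cara}
\mu^{*k}\le C^{k-d-1}\mu^{*(d+1)},\qquad k\ge d+1 .
\end{equation}
If $|\eta|\delta_*(S)\le2$, the ball $\Ball(\eta\be,R)$ lies within distance $R+2$ of some $E_{S_{-i}}$. Hence, whenever $S$ is dependent or $|\eta|\delta_*(S)\le2$,
\begin{equation}\label{eq:lower-order}
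\mu_S\big(\Ball(\eta\be,R)\big)\le C\sum_j\mu_{S_{-j}}\big(\Ball(\eta\be,2R+2)\big).
\end{equation}

\subsection{Reduction to $d+1$ jumps}

We have $-\ln|\varphi(\bt,r)|=\int|\scal{\bt,\bu}+ry|^\alpha\Gamma(d\bs)$. As $\bX$ is nondegenerate,
\begin{equation}\label{eq:decay}
|\varphi(\bt,r)|\le C\exp(-c|\bt|^\alpha+C|r|^\alpha).
\end{equation}
For any random vector whose characteristic function satisfies \eqref{eq:decay}, the right-hand side of \eqref{eq:Q} is continuous in $(\bx,r)$. It is the limit of $\E[e^{irY}G(\bx-\bX)]$ as the Gaussian density $G$ concentrates at the origin. By L\'evy's continuity theorem, \eqref{eq:Q} defines a finite positive measure $Q_{\bx}$ of mass $f(\bx)$, weakly continuous in $\bx$.

Suppose that $\bZ=\bZ'+\bZ''$ with independent terms, and that $\bZ'$ satisfies \eqref{eq:decay} and has kernel $Q'$. Comparing Fourier transforms gives
\begin{equation}\label{eq:conv}
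Q_{\bx}(A)=\E\big[Q'_{\bx-\bX''}(A-Y'')\big]\qquad\text{for every }\bx .
\end{equation}
If $\bZ''$ is compound Poisson with total intensity $\lambda$, the characteristic function of $\bZ'$ has modulus at most $e^{2\lambda}|\varphi|$, so it does satisfy \eqref{eq:decay}.

\begin{lem}\label{lem:reduce}
Condition (i) implies that $M_k<\infty$ for all $k$. If $M_k<\infty$ for all $k\le d+1$, then (ii) holds.
\end{lem}
\begin{proof}
Assume (i) at $\bx$. For $0<a\le c_\alpha$, we have $a\mu\le\nu$ away from the origin. We may thus take $\bZ''$ compound Poisson with L\'evy measure $a\mu$. By dominated convergence in \eqref{eq:Q}, $Q'_{\bx}(\R)\to f(\bx)>0$ as $a\to0$. Fix $a$ and $b$ such that $Q'_{\bx}((-b,b))>0$. By weak continuity, there is $R>0$ such that $Q'_{\bx-\bu}((-b,b))\ge c$ for $|\bu|\le R$. The law of $\bZ''$ dominates a positive multiple of each $\mu^{*k}$. Hence \eqref{eq:conv} bounds $\int(1+|y|)^\gamma Q_{\bx}(dy)$ from below by a positive multiple of $M_k(R)$.

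For the second claim, let $\bZ''$ collect the jumps $\rho\bs$ with $\rho>1$, and let $\varphi_1$ be the characteristic function of $\bZ'$. The jumps of $\bZ'$ are bounded, so every derivative of $\ln\varphi_1$ is $O(1+|\btau|)$. With \eqref{eq:decay}, this shows that each $\partial_r^j\varphi_1(\cdot,0)$ is a Schwartz function. Differentiating \eqref{eq:Q} an even number of times gives, for any $N$,
\begin{equation}\label{eq:small}
\int(1+|y|)^\gamma Q'_{\bx}(dy)\le C_N(1+|\bx|)^{-N}.
\end{equation}

Take $N=d+\gamma+3$ and $T(\bu,y)=(1+|y|)^\gamma(1+|\bu|)^{-N}$. For $k\le d+1$, \eqref{eq:scale} gives
\[
\int T\,d\mu^{*k}\le\sum_{R=1}^\infty R^{-N}M_k(R)<\infty .
\]
By \eqref{eq:cara}, $\int T\,d\mu^{*k}\le C^{k+1}$ for all $k$. Writing $\rho_i=1+\xi_i$, a sum of $k$ jumps of $\bZ''$ differs from $S\xi$ by a vector of norm at most $k$. Since $T(\bz+\bz')\le T(\bz)(1+|\bz'|)^{\gamma+N}$,
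\begin{equation}\label{eq:big}
\E\,T(\bZ'')\le\sum_{k\ge0}\frac{c_\alpha^k}{k!}(1+k)^{\gamma+N}\int T\,d\mu^{*k}<\infty .
\end{equation}
Finally, \eqref{eq:conv} and \eqref{eq:small} give $\int(1+|y|)^\gamma Q_{\bx}(dy)\le C(1+|\bx|)^N\E\,T(\bZ'')$.
\end{proof}

\subsection{Evaluating the contribution of $k$ jumps}

Let $S$ be linearly independent, and let $\hat\be=\sum b_i\bs_i$ be the projection of $\be$ on $E_S$. The Gram matrix of the $\bu_i$ is that of the $\bs_i$ minus the rank-one matrix $(y_iy_j)$. Taking determinants gives $U^2=V^2(1-|\hat\be|^2)$, that is,
\begin{equation}\label{eq:UV}
\delta(S)=U(S)/V(S).
\end{equation}

\begin{lem}\label{lem:disc}
Let $S$ be linearly independent, with $\delta_*>0$ and $\delta\le\delta_*/2$. For $|\eta|\ge1/\delta_*$, put $\mathcal D_\eta=E_S\cap\Ball(\eta\hat\be,1/2)$. Then $\mu_S(\mathcal D_\eta)=0$ unless $\eta b_i>0$ for all $i$. In that case,
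\[
c\,\Omega(S)|\eta|^{-\gamma_k-1}\le\mu_S(\mathcal D_\eta)\le C\,\Omega(S)|\eta|^{-\gamma_k-1},
\]
with constants depending only on $k$ and $\alpha$.
\end{lem}
\begin{proof}
Put $\delta_i=\delta(S_{-i})$ and $\ell_i=\dist(\bs_i,E_{S_{-i}})=V(S)/V(S_{-i})\le1$. By Pythagoras' theorem,
\[
|b_i|\ell_i=\dist(\hat\be,E_{S_{-i}})=(\delta_i^2-\delta^2)^{1/2}\in\big[\tfrac{\sqrt3}2\delta_i,\,\delta_i\big].
\]
If $\xi\in\R^k$ and $S\xi\in\mathcal D_\eta$, then $|\xi_i-\eta b_i|\ell_i\le1/2$, whereas $|\eta b_i|\ell_i\ge\sqrt3/2$. So $\xi_i/(\eta b_i)$ lies between $1-1/\sqrt3$ and $1+1/\sqrt3$. This proves the claim about signs.

When all $\eta b_i>0$, it also shows that $1+\xi_i$ is comparable to $|\eta|\delta_i/\ell_i\ge1$. By \eqref{eq:UV}, $\delta_i/\ell_i=U(S_{-i})/V(S)$. The map $\xi\mapsto S\xi$ has Jacobian $V(S)$, and the volume of $\mathcal D_\eta$ depends only on $k$. Hence $\mu_S(\mathcal D_\eta)$ is comparable to
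\[
V(S)^{-1}\prod_i\big(|\eta|U(S_{-i})/V(S)\big)^{-1-\alpha}=\Omega(S)|\eta|^{-\gamma_k-1}.\qedhere
\]
\end{proof}

For $0\le k\le d+1$, put $N_k(R)=\int_\R(1+|\eta|)^\gamma\mu^{*k}(\Ball(\eta\be,R))\,d\eta$. By Fubini's theorem, $cM_k(R/2)\le N_k(R)\le CM_k(R)$. For $k\ge1$, define
\[
J_k=\int_{\mathcal A_k}\Omega(S)\int_{1/\delta_*}^{1/\delta}\eta^{\gamma-\gamma_k-1}\,d\eta\;\Gamma^{\otimes k}(dS),
\]
and let $J_k'$ be the same integral with upper limit $2/\delta_*$ in place of $1/\delta$. We claim that
\begin{equation}\label{eq:three}
J_k\le CN_k(3/2),\qquad J_k'\le CN_{k-1}(5),\qquad N_k(1/2)\le C\big(N_{k-1}(3)+J_k\big).
\end{equation}
If $|\eta|\le1/\delta$, then $\mathcal D_\eta\subset\Ball(\eta\be,3/2)$. Lemma~\ref{lem:disc}, with $\eta$ of the same sign as the $b_i$, gives the first inequality. When $|\eta|\le2/\delta_*$ we can also apply \eqref{eq:lower-order}, which gives the second.

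For the third, bound $\mu_S(\Ball(\eta\be,1/2))$ in three cases. If $S$ is dependent or $|\eta|\delta_*\le2$, use \eqref{eq:lower-order}. If $|\eta|\delta>1/2$, the ball does not meet $E_S$. Otherwise, $S$ is independent and $2/\delta_*<|\eta|\le1/(2\delta)$. The ball then meets $E_S$ inside $\mathcal D_\eta$, and Lemma~\ref{lem:disc} applies. It gives zero unless $S$ is admissible, and these tuples contribute at most $CJ_k$.

On $\mathcal A_k$ we have $1/\delta\ge2/\delta_*$. If $\gamma\ge\gamma_k$, the inner integral in $J_k$ is therefore comparable to $\omega_\gamma(S)$, so that $J_k<\infty$ is equivalent to \eqref{eq:crit}. If $\gamma<\gamma_k$, then $J_k\le CJ'_k$.

We can now conclude. Lemma~\ref{lem:reduce} shows that (i) implies \eqref{eq:iv}. The first inequality in \eqref{eq:three} shows that \eqref{eq:iv} implies (iii). Under (iii), the other two inequalities give $M_k<\infty$ for $k=1,\dots,d+1$, by induction from $M_0=1$. Lemma~\ref{lem:reduce} then yields (ii), which implies (i). \qed

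\subsection{Proof of Corollaries \ref{cor:pair} and \ref{cor:ceiling}}\label{app:cor}

For a single unit vector, $V=\Omega=\delta_*=1$ and $\delta=|\bu|$, which gives \eqref{eq:one}. Now let $d=1$. The set $\mathcal A_2$ consists of the independent pairs whose first coordinates have strictly opposite signs, and $\delta=0$ on it. For $\gamma\ge2\alpha+1$, the second condition is thus $\Gamma^{\otimes2}(\mathcal A_2)=0$.

This holds if $|\beta_1|=1$. If $|\beta_1|<1$, it forces the restriction of $\Gamma$ to $\{s_1\ne0\}$ to be carried by two antipodal points. Since \eqref{eq:one} gives $\Gamma(s_1=0)=0$, the variable $X_2$ would then be affine in $X_1$. This proves Corollary~\ref{cor:pair}.

Under the assumptions of Corollary~\ref{cor:ceiling}, $\Gamma$ is not carried by a hyperplane through the origin. The bases of $\R^{d+1}$ therefore have positive $\Gamma^{\otimes(d+1)}$-measure. Each basis contains a minimal subtuple whose span contains $\be$. This subtuple satisfies $\delta=0<\delta_*$, and it becomes admissible after changing the signs of some of its vectors. Hence $\Gamma^{\otimes k}(\mathcal A_k\cap\{\delta=0\})>0$ for some $k\le d+1$, and \eqref{eq:crit} fails for $\gamma\ge\gamma_{d+1}$. \qed

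\section{Proof of Theorems \ref{th:formula} and \ref{th:pair}}

\subsection{Proof of Theorem \ref{th:formula}}\label{app:formula}

We have $g''(z)=c_\alpha\int_0^\infty e^{-z\rho}\rho^{1-\alpha}d\rho$ for $\operatorname{Re}z>0$. Integrating twice gives, for $\theta>0$ and $\operatorname{Re}z\ge0$,
\[
g(\theta+z)-g(\theta)=c_\alpha\int_0^\infty\big(e^{-z\rho}-1+z\rho\boldsymbol1_{\rho\le1}\big)e^{-\theta\rho}\rho^{-1-\alpha}\,d\rho+b(\theta)z,
\]
where $b(\theta)=g'(\theta)+c_\alpha\int_1^\infty e^{-\theta\rho}\rho^{-\alpha}d\rho$. The derivative $b'(\theta)=c_\alpha\int_0^1e^{-\theta\rho}\rho^{1-\alpha}d\rho$ is bounded, so $b$ and the identity extend continuously to $\theta=0$.

Consequently, $e^{\Psi_\epsilon}$ is the characteristic function of an infinitely divisible vector $\bZ_\epsilon$ with L\'evy measure $e^{-\epsilon|\bu|}\nu$. Its drift is continuous in $\epsilon\in[0,1]$, and $\bZ_0=\bZ$. Let $Q^\epsilon_{\bx}$ be its kernel \eqref{eq:Q}.

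\medskip\noindent\textbf{Convergence of the moments.}
Split $\bZ_\epsilon=\bZ_\epsilon'+\bZ_\epsilon''$ at $\rho=1$, as in Lemma~\ref{lem:reduce}. The characteristic function of $\bZ_\epsilon'$ has modulus at most $|\varphi_1|^{1/e}$. The derivatives of its logarithm are $O(1+|\btau|)$ uniformly in $\epsilon$, and converge pointwise as $\epsilon\to0$. So \eqref{eq:decay} and \eqref{eq:small} hold uniformly in $\epsilon$. Moreover, the $j$th moment $G_j^\epsilon(\bx)$ of the kernel of $\bZ'_\epsilon$ converges to $G_j^0(\bx)$ for each $\bx$. By \eqref{eq:conv},
\[
\int y^nQ^\epsilon_{\bx}(dy)=\sum_{j=0}^n\binom nj\E\big[(Y_\epsilon'')^{n-j}\,G_j^\epsilon(\bx-\bX_\epsilon'')\big].
\]
The law of the configuration of jumps of $\bZ''_\epsilon$ has a density with respect to that of $\bZ''$. This density is uniformly bounded and tends to one. The integrands are dominated by $C_{\bx}T(\bZ'')$ with $\gamma=n$, which is integrable by \eqref{eq:big}. The same bound shows that $Q_{\bx}^\epsilon$ has a finite absolute moment of order $n$. By dominated convergence,
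\[
\int y^nQ_{\bx}^\epsilon(dy)\longrightarrow\int y^nQ_{\bx}(dy).
\]

\noindent\textbf{Computation for fixed $\epsilon>0$.}
Suppose that $\operatorname{Re}z=\epsilon|\bu|$. If $j>\alpha$, then $|g^{(j)}(z)|\le C(\epsilon|\bu|)^{\alpha-j}$. If $\alpha=1$, then $|g'(z)|\le C(1+|z|+|\ln(\epsilon|\bu|)|)$. If $\alpha>1$, then $|g'(z)|\le C(1+|z|)$. For $j\le n$, these bounds are $\Gamma$-integrable by \eqref{eq:one}.

Thus $\Psi_\epsilon$ is $n$ times continuously differentiable in $r$, its derivatives grow at most linearly in $\btau$, and $(-i\partial_r)^j\Psi_\epsilon(\bt,0)=K_j^\epsilon(\bt)$. By \eqref{eq:decay}, we may differentiate \eqref{eq:Q} $n$ times under the integral sign. Fa\`a di Bruno's formula identifies the integral in \eqref{eq:formula} with $(2\pi)^d\int y^nQ^\epsilon_{\bx}(dy)$. \qed

\subsection{Proof of Theorem \ref{th:pair}}\label{app:pair}

The constants $\kappa_j^\pm$ and $\zeta_j$, $j\le n$, are finite by \eqref{eq:one}. Put
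\[
L_j^\epsilon(t)=\kappa_j^+g(\epsilon-it)+\kappa_j^-g(\epsilon+it)+i\zeta_jt .
\]
For $a>0$, we have $g(az)=a^\alpha g(z)+\boldsymbol1_{\alpha=1}\frac2\pi az\ln a$. It follows that $\Psi_\epsilon(t,0)=L_0^\epsilon(t)-L_0^\epsilon(0)$ and $K_j^\epsilon=D^jL_j^\epsilon$. Directions with $s_1=0$ can carry mass only if $n=1<\alpha$, and then contribute $g'(0)=0$.

(i) Write $\mathcal B_n(z_1,\dots,z_n)=\mathcal B_n(z_1,\dots,z_{n-1},0)+z_n$ in \eqref{eq:formula}, and integrate the last term by parts $n-1$ times. This gives the stated integral with $L_j^\epsilon$ in place of $L_j$, multiplied by $e^{-L_0^\epsilon(0)}\to1$.

After expansion, each term is $O(e^{-c|t|^\alpha})$ times a product of $k$ derivatives of the $L_l^\epsilon$, of orders $j_1,\dots,j_k\ge1$ with $\sum j_a\le n$. Either $k\ge2$, or $k=j_1=1$. For $j\ge1$,
\[
|D^jL_l^\epsilon(t)|\le C|\epsilon-it|^{\alpha-j}\big(1+\big|\ln|\epsilon-it|\big|\big).
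\]
The total exponent $k\alpha-\sum j_a$ is at least $\min(2\alpha-n,\alpha-1)>-1$. Since $|t|\le|\epsilon-it|\le1+|t|$, the integrand has an integrable bound independent of $\epsilon$, and we may let $\epsilon\to0$.

(ii) Take $\beta_1=1$; the other case is symmetric. Then $\kappa_j^-=0$, the $L_j$ are analytic in the upper half-plane, and $L_j^\epsilon(t)=L_j(t+i\epsilon)+\epsilon\zeta_j$. The integral in \eqref{eq:formula} equals
\[
e^{-\epsilon x-L_0(i\epsilon)}\int_{\R+i\epsilon}\Phi\,\mathcal B_n(DL_1,\dots,D^nL_n)\,dt .
\]
The integrand is $O(e^{-c|\operatorname{Re}t|^\alpha})$ on closed horizontal strips of the open upper half-plane. By Cauchy's theorem, the contour integral does not depend on $\epsilon$. The prefactor tends to one. \qed

\section{Proof of Theorem \ref{th:past}}\label{app:past}

\subsection{Proof of point (i)}\label{app:red}

Let $\mathcal G_t=\sigma(W_r,\,r\le t)$, which contains $\mathcal F_t$, and equals it when $\Theta=H=1$. It is generated by $\bW_t$ and $(\varepsilon_r)_{r\le t-p}$, and the latter sequence is independent of $(\bW_t,Y_h)$. So $Y_h$ has the same conditional law given $\mathcal G_t$ as given $\bW_t$. Also, $X_{t+h}-Y_h$ is $\mathcal G_t$-measurable. If the condition fails for $(\bW_t,Y_h)$, then $\E[|X_{t+h}|^\gamma|\mathcal G_t]=\infty$ a.s., and hence $\mathcal M=\infty$ a.s.

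Suppose that the condition holds. Put $m=\deg\vartheta$ and $\tilde X_t=\phi(B)X_t=\vartheta(B)W_t$. Expanding $1/\phi$ shows that $X_{t+h}$ is the sum of an $\mathcal F_t$-measurable variable and $Y_h+Y'$, where $Y'$ is a linear combination of $W_{t-m+1},\dots,W_t$. It suffices to find $d$ such that $Y_h+Y'$ has a finite moment of order $\gamma$ given $\bX=(\tilde X_{t-d+1},\dots,\tilde X_t)$.

The polynomials $B^p\psi(F)$ and $\vartheta(B)$ in the variable $B$ are coprime. By B\'ezout's identity,
\[
A_1(B)\psi(F)+A_2(B)\vartheta(B)=1
\]
for some polynomials $A_1,A_2$, where $A_1$ is divisible by $B^p$. Let $L$ bound their degrees. Let $k_0$ be the number of integers $k\ge1$ with $\gamma_k\le\gamma$, and take $d=(k_0+1)(L+m+1)+p+m$.

Consider a deterministic sequence $\xi$ with at most $k_0$ nonzero terms, and put $w=\psi(F)^{-1}\xi$ and $\tilde x=\vartheta(B)w$. We claim that
\begin{equation}\label{eq:observe}
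\max_{t-p-m<r\le t}|w_r|\le C\max_{t-d<r\le t}|\tilde x_r|,
\end{equation}
with $C$ independent of $\xi$. Divide the dates in $(t-d,\,t-p-m]$ into $k_0+1$ blocks of length $L+m+1$. On one block, $\xi$ vanishes. The identity $w=A_1(B)\xi+A_2(B)\tilde x$ gives the required bound on $w_r$ at the last $m+1$ dates of that block. As $\vartheta(0)\ne0$, the recursion $\vartheta(B)w=\tilde x$ propagates it forward to date $t$. This proves \eqref{eq:observe}.

Write $(\bX,\bW_t,Y_h,Y')=\sum_n\bv_n\varepsilon_n$. Represent its L\'evy measure by a finite measure $\Gamma^+$ carried by the points $\pm\bv_n/(2|\bv_n|)$, and let $\mu^+$ be the associated measure $\mu$. The linear images of $\Gamma^+$ represent the L\'evy measures of $(\bX,Y_h+Y')$ and $(\bW_t,Y_h)$, and they are carried by the unit ball, as allowed in Appendix~\ref{app:exist}.

For $k\le k_0$, the measure $(\mu^+)^{*k}$ is carried by combinations of at most $k_0$ of the $\bv_n$. On these, \eqref{eq:observe} bounds the coordinates $\bW_t$ and $Y'$ by a multiple of the norm of the coordinate $\bX$. Therefore
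\[
M_k^{(\bX,\,Y_h+Y')}(1)\le C\,M_k^{(\bW_t,\,Y_h)}(C),\qquad k\le k_0 .
\]
The right-hand side is finite by \eqref{eq:iv}. So \eqref{eq:iv} holds for $(\bX,Y_h+Y')$, which concludes the proof. \qed

\subsection{Proof of points (ii) and (iv)}

Since $c_0\ne0$, the variable $Y_h$ is not an affine function of $\bW_t$. Corollary~\ref{cor:ceiling} gives the second claim in (ii).

Write $\psi(z)=\prod_{j=1}^p(1-\lambda_jz)$ and $1/\psi(z)=\sum a_nz^n$, with $a_n=0$ for $n<0$. Then
\[
\bW_t=\sum_{n\ge0}\bu_n\varepsilon_{t-p+1+n},\qquad\bu_n=(a_n,\dots,a_{n-p+1}).
\]
The vectors $\bu_0,\dots,\bu_{p-1}$ form a basis. Each $\bu_{n+1}$ is the image of $\bu_n$ under an invertible companion matrix with eigenvalues $\lambda_j$. So the $\bu_n$ are nonzero and decay geometrically.

As $\psi_p\ne0$, the recursion for $W$ can be solved forward. Up to a linear function of $\bW_t$, which does not affect the existence of conditional moments, $Y_h=\sum_{n<h}y_n\varepsilon_{t-p+1+n}$ for some constants $y_n$. We must therefore check \eqref{eq:sum} for the vectors $\bs_n=(\bu_n,y_n)$, where $y_n=0$ for $n\ge h$. For $k=1$, the sum has at most $h$ terms, all finite. This proves the first claim in (ii).

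Consider a $k$-tuple with $\delta>0$. The ratio $U(S)/U(S_{-i})$ is the distance from the $i$th vector $\bu$ to the span of the others. It is at most the norm of that vector, and the product of these ratios is at most $U(S)$. By \eqref{eq:UV},
\[
\Omega(S)\,\omega_\gamma(S)\le\delta^{-\gamma-1}\,U(S)^{-1}\prod_i\Big(\frac{U(S)}{U(S_{-i})}\Big)^{1+\alpha}\le\delta^{-\gamma-1}\prod_{\bs_n\in S}|\bu_n|^\alpha .
\]
By geometric decay, \eqref{eq:sum} holds as soon as $\delta\ge cN^{-C}$ for all relevant tuples with indices at most $N$, for large $N$.

Let $\hat\be=\sum b_n\bs_n$ be the projection of $\be$. Its first component $\sum b_n\bu_n$ has norm $\delta|\hat\be|$, and its last component is $\sum_{n<h}b_ny_n$. It is thus enough to prove that
\begin{equation}\label{eq:goal}
|b_n|\le CN^C\Big|\sum_lb_l\bu_l\Big|\qquad\text{for the indices }n<h\text{ of the tuple}.
\end{equation}
In the setting of (iv), all $a_n$ with $n\ge0$ are positive, and all $b_l$ have the same sign. The first coordinate gives $|b_n|a_n\le|\sum b_l\bu_l|$, which proves \eqref{eq:goal} for every $k$. \qed

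\subsection{Proof of point (iii)}

Only tuples of size $k\le p$ now matter. For a set $I=\{n_1>\dots>n_p\}\subset\{0,\dots,N\}$, put
\[
\Delta(I)=|\det(\bu_{n_1},\dots,\bu_{n_p})|,\qquad \Lambda(I)=\max_{\pi}\prod_i|\lambda_{\pi(i)}|^{n_i},
\]
where $\pi$ ranges over permutations.

The $a_n$ are the complete symmetric functions of the $\lambda_j$. By the Jacobi--Trudi identity, $\Delta(I)=|s_\varkappa(\lambda)|$, where $s_\varkappa$ is the Schur polynomial of the partition $\varkappa_i=n_i-p+i$. We use two standard expressions for it [Macdonald (1995, Sections I.3 and I.5)]. For distinct $\lambda_j$,
\begin{equation}\label{eq:alt}
s_\varkappa(\lambda)=\det(\lambda_j^{n_i})\Big/\prod_{i<j}(\lambda_i-\lambda_j).
\end{equation}
In all cases, $s_\varkappa$ is the sum of the monomials of the semistandard tableaux of shape $\varkappa$ with entries in $\{1,\dots,p\}$. There are at most $(N+1)^{p^2}$ of these. If $|\lambda_1|\ge\dots\ge|\lambda_p|$, the monomial $\prod\lambda_i^{\varkappa_i}$ occurs and has the largest modulus. Hence $\Delta(I)\le CN^{p^2}\Lambda(I)$.

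Suppose that, for all large $N$ and all such $I$, we also have
\begin{equation}\label{eq:G}
\Delta(I)\ge cN^{-C}\Lambda(I).
\end{equation}
Let $n<h$, and let $J\subset\{0,\dots,N\}\setminus\{n\}$ have $p-1$ elements. The distance from $\bu_n$ to the span of $(\bu_l)_{l\in J}$ is $\Delta(J\cup\{n\})$ divided by the norm of the linear form $\det(\cdot,(\bu_l)_{l\in J})$. Evaluating this form on the basis $\bu_0,\dots,\bu_{p-1}$ bounds its norm by
\[
C\max_{j<p,\;j\notin J}\Delta(J\cup\{j\})\le CN^{p^2}\Lambda(J\cup\{n\}),
\]
because replacing $j<p$ by $n<h$ changes $\Lambda$ by a bounded factor. The distance is therefore at least $cN^{-C}$. Enlarging $J$ if the tuple has fewer than $p$ elements, we obtain \eqref{eq:goal}.

It remains to prove \eqref{eq:G}. For positive roots it follows from the tableau expansion, whose terms are all positive. For the almost everywhere statement we use the Tur\'an--Nazarov inequality [Nazarov (1994, Theorem I)]. It states that, for $P(x)=\sum_{l=1}^Lc_le^{m_lx}$ with complex $c_l,m_l$, an interval $\mathcal J$ and a set $\mathcal E\subset\mathcal J$ of positive measure,
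\[
\sup_{\mathcal J}|P|\le e^{|\mathcal J|\max|\operatorname{Re}m_l|}\big(C_0|\mathcal J|/|\mathcal E|\big)^{L-1}\sup_{\mathcal E}|P|,
\]
where $C_0$ is an absolute constant.

\begin{lem}\label{lem:TN}
Let $P(x)=\sum_{l=1}^Lc_l\exp(\sum_jm_{lj}x_j)$ on $\R^p$, with distinct frequency vectors $m_l$. Suppose that, for each $j$, the $m_{lj}$ are all in $\Z$ or all in $i\Z$, and have modulus at most the integer $N\ge1$. For $0<\epsilon<1$ and in any unit cube, $|P(x)|$ is at least $\epsilon^p$ times the largest modulus of its terms, outside a set of measure at most $C_{L,p}N\epsilon^{1/L}$.
\end{lem}
\begin{proof}
Let $p=1$. We may assume that $L\ge2$ and that all $c_l$ are nonzero. Divide the unit interval into $N$ intervals $\mathcal J=[x_0,x_0+1/N]$. On each, the modulus of a term varies by a factor at most $e$. Normalise so that the largest term at $x_0$ is the first and has modulus one.

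Let $\mathcal T$ be the translation by $\theta=1/(LN)$. Then
\[
\Big|\prod_{l\ge2}(\mathcal T-e^{m_l\theta})P(x_0)\Big|=\prod_{l\ge2}|e^{m_1\theta}-e^{m_l\theta}|\ge cN^{1-L}.
\]
The left-hand side is at most $C\sup_{\mathcal J}|P|$. On the exceptional set $\mathcal E\subset\mathcal J$ we have $|P|\le e\epsilon$. The Tur\'an--Nazarov inequality gives $|\mathcal E|^{L-1}\le C\epsilon$, and we sum over the $N$ intervals.

For $p>1$, write $P=\sum_me^{mx_1}P_m(x_2,\dots,x_p)$. Apply the case $p=1$ in $x_1$, the induction hypothesis to each $P_m$, and Fubini's theorem.
\end{proof}

Parametrise each real $\lambda_j$ as $\pm e^{x_j}$, and each conjugate pair as $e^{x_j\pm ix_{j+1}}$. Finitely many such smooth maps $x\mapsto(\psi_1,\dots,\psi_p)$ from $\R^p$ to $\R^p$ cover all polynomials $\psi$, and they send null sets to null sets. Polynomials with a multiple root form a null set, which we discard.

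In these coordinates, the numerator of \eqref{eq:alt} satisfies the assumptions of Lemma~\ref{lem:TN}, with $L=p!$ and frequencies bounded by $2N$. The frequency vectors are distinct because a conjugate pair raised to the powers $(n,n')$ contributes $(n+n',\,i(n-n'))$. The largest modulus of a term is $\Lambda(I)$.

Take $\epsilon=N^{-L(p+3)}$. In a unit cube, the union of the exceptional sets over the at most $(N+1)^p$ choices of $I$ has measure $O(N^{-2})$. By the Borel--Cantelli lemma, \eqref{eq:G} holds for almost every $x$. The exceptional set depends only on $p$. \qed

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Cambanis, S., and S. B. Fotopoulos (1995). Conditional variance for stable random vectors. \textit{Probability and Mathematical Statistics} 15, 195--214.
\item Cambanis, S., S. B. Fotopoulos, and L. He (2000). On the conditional variance for scale mixtures of normal distributions. \textit{Journal of Multivariate Analysis} 74, 163--192.
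\item Cambanis, S., and W. Wu (1992). Multiple regression on stable vectors. \textit{Journal of Multivariate Analysis} 41, 243--272.
\item Cioczek-Georges, R., and M. S. Taqqu (1994). How do conditional moments of stable vectors depend on the spectral measure? \textit{Stochastic Processes and their Applications} 54, 95--111.
\item Cioczek-Georges, R., and M. S. Taqqu (1995a). Form of the conditional variance for stable random variables. \textit{Statistica Sinica} 5, 351--361.
\item Cioczek-Georges, R., and M. S. Taqqu (1995b). Necessary conditions for the existence of conditional moments of stable random variables. \textit{Stochastic Processes and their Applications} 56, 233--246.
\item Cioczek-Georges, R., and M. S. Taqqu (1998). Sufficient conditions for the existence of conditional moments of stable random variables. In \textit{Stochastic Processes and Related Topics}, Birkh\"auser, 35--67.
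\item Dumitrescu, E., J. Peignon, and A. Thomas (2026). Tail-aware density forecasting of locally explosive time series: a neural network approach. arXiv:2601.14049.
\item Fries, S. (2022). Conditional moments of noncausal alpha-stable processes and the prediction of bubble crash odds. \textit{Journal of Business \& Economic Statistics} 40, 1596--1616. arXiv:1805.05397.
\item Fries, S., and J.-M. Zako\"ian (2019). Mixed causal-noncausal AR processes and the modelling of explosive bubbles. \textit{Econometric Theory} 35, 1234--1270.
\item Gantert, N., J. Prochno, and P. Tuchel (2026). Large deviations for sums of multivariate stretched-exponential random variables: the few-big-jumps principle. arXiv:2602.01168.
\item Gouri\'eroux, C., and J.-M. Zako\"ian (2017). Local explosion modelling by non-causal process. \textit{Journal of the Royal Statistical Society, Series B} 79, 737--756.
\item Hardin, C. D., G. Samorodnitsky, and M. S. Taqqu (1991). Nonlinear regression of stable random variables. \textit{Annals of Applied Probability} 1, 582--612.
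\item Hiraba, S. (2003). Asymptotic estimates for densities of multi-dimensional stable distributions. \textit{Tsukuba Journal of Mathematics} 27, 261--287.
\item Macdonald, I. G. (1995). \textit{Symmetric Functions and Hall Polynomials}, 2nd edition. Oxford University Press.
\item Nazarov, F. L. (1994). Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type. \textit{St.\ Petersburg Mathematical Journal} 5, 663--717.
\item Rosi\'nski, J. (2007). Tempering stable processes. \textit{Stochastic Processes and their Applications} 117, 677--707.
\item Samorodnitsky, G., and M. S. Taqqu (1994). \textit{Stable Non-Gaussian Random Processes}. Chapman \& Hall.
\item Watanabe, T. (2007). Asymptotic estimates of multi-dimensional stable densities and their applications. \textit{Transactions of the American Mathematical Society} 359, 2851--2879.
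\item Wu, W., and S. Cambanis (1991). Conditional variance of symmetric stable variables. In \textit{Stable Processes and Related Topics}, Birkh\"auser, 85--99.
\end{list}}

\end{document}
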